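\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{noitemsep}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\shom}{\mathbf{hom}}
\newcommand{\wh}{\widehat}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Og}{\Omega_{\mathrm g}}
\newcommand{\Oor}{\Omega_{\mathrm{or}}}
\newcommand{\dS}{\mathbf{dSpaces}}
\newcommand{\gS}{\mathbf{gdSpaces}}
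\newcommand{\rS}{\mathbf{rodSpaces}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\Opd}{\mathbf{Op}_\infty(\mathbf{Spaces}^\wedge)}

\title{Profinite completions of operads: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blom and Moerdijk proved that every uncoloured topological operad with no nullary operations and only the identity in arity one has a profinite completion in the sense of Boavida de Brito, Horel and Robertson, and that this completion comes from a left Quillen functor. We give a shorter proof. Its main step is a single pullback, which modifies a $\pi$-finite approximation of an operad at one corolla. This replaces the outer Reedy structure and the tower of localized model categories in the original argument. It also removes the restriction to one colour from the description of the fibrant objects.
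\end{abstract}

\section{Introduction}

This paper concerns the profinite completion of topological operads. Completion of spaces can fail to preserve products, even up to homotopy, so the completed spaces of operations of an operad need not assemble into an operad. They do assemble into an $\infty$-operad for the operads through which Horel \cite{Hor} and Boavida de Brito, Horel and Robertson \cite{BHR} study the Grothendieck--Teichm\"uller group. For a general operad, it is proposed in \cite[\S 5]{BHR} to define the completion by a universal property among $\infty$-operads in profinite spaces.

The main theorem of Blom and Moerdijk \cite{BM} says that this universal property is satisfied by the derived functor of a left Quillen functor, for uncoloured operads that are empty in arity $0$ and trivial in arity $1$. Our purpose is to give a simpler proof of that theorem, including the construction of the model category that appears in it.

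Operads will be modelled by complete dendroidal Segal spaces \cite{CM}, the fibrant objects of a model category $\dS_{RSC}$. For operads that are empty in arity $0$ and trivial in arity $1$ one only needs the trees whose vertices have at least two inputs. Such trees are called reduced open, and the corresponding model category is $\rS_{RS}$. Each of the two has a profinite counterpart, in which the weak equivalences are detected by maps into fibrant objects that satisfy a finiteness condition.

\begin{theoremA}[{\cite[Thm.~A and \S 5]{BM}}]\label{A}
Levelwise profinite completion $X\mapsto\wh X$ defines left Quillen functors
\[
\dS_{RSC}\to\dS^\wedge_{RSC}\qquad\text{and}\qquad \rS_{RS}\to\rS^\wedge_{RS}.
\]
\end{theoremA}

\begin{theoremA}[{\cite[Thm.~9.1]{BM}}]\label{B}
Let $X$ be a reduced open dendroidal Segal space with contractible space of colours. A fibrant replacement $\wh X_f$ of $\wh X$ in $\rS^\wedge_{RS}$ is a profinite completion of $X$ in the sense of \cite{BHR}. If completion preserves the finite products of the spaces of operations of $X$, then $\wh X\to\wh X_f$ is a levelwise equivalence.
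\end{theoremA}

The full statement is Theorem~\ref{main}. Its difficulty is that the model category only tests against \emph{finite} operads, whereas the universal property tests against \emph{all} operads in profinite spaces. The next result says that the two tests agree. It is proved in \cite[Prop.~9.3]{BM} under the extra assumption that the space of colours is contractible.

\begin{theoremA}\label{C}
The fibrant objects of $\rS^\wedge_{RS}$ are exactly the Reedy fibrant objects that satisfy the Segal condition.
\end{theoremA}

Here is the idea. The reduced open trees with at most $n$ leaves form a finite category, so any presheaf $X$ of profinite spaces on them is a cofiltered limit of presheaves $A$ of $\pi$-finite spaces. If $X$ is Segal, we want to refine each $X\to A$ so that its target is Segal too. Away from the corolla $C_n$, the presheaf $X$ is determined by trees with fewer leaves, so there the refinement exists by induction. At $C_n$ we keep $A(C_n)$, pulled back to the new space of colours. The result is Segal because $C_n$ does not occur in the Segal condition for any tree with at most $n$ leaves.

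The reduction to a description of the fibrant objects, and the plan of inducting on arity with the corolla treated separately, are due to Blom and Moerdijk, who were inspired by G\"oppl and Weiss \cite{GW}. They filter trees by the number of inputs of their vertices, which gives infinite categories, and they attach the corolla along a latching map. To control this they introduce a second Reedy structure on trees, build a localized model category at every stage of the filtration, describe its fibrant objects by the fat small object argument, and prove that six families of functors are right Quillen \cite[\S\S 6.2, 9.2]{BM}. They also use equivariant profinite homotopy theory and the classification of lean $\infty$-operads from \cite{BM22}. None of this is needed below, and no result of \cite{BM} or \cite{BM22} is assumed. Instead we use basic $\infty$-category theory and four general facts, listed in Section~\ref{ss:prof}, none of which concerns operads. The filtration by the number of leaves also appears in work of Heuts \cite{Heu}. We do not revisit the other results of \cite{BM}, such as those on Dwyer--Kan equivalences.

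\paragraph{Overview of the paper}
Section~\ref{s:prelim} fixes notation and states the quoted results. Section~\ref{s:finite} contains two lemmas about presheaves of $\pi$-finite spaces. In Section~\ref{s:model} we construct the model structures, prove Theorem~\ref{A}, and check that the model structures are those of \cite{BM}. Theorems~\ref{B} and~\ref{C} are proved in Section~\ref{s:main}, where the argument sketched above is Proposition~\ref{core}.

\section{Preliminaries}\label{s:prelim}

A category is \emph{finite} if it has finitely many morphisms. Restriction of presheaves along a functor $i$ is written $i^*$, and right Kan extension $i_*$. An object $A$ is \emph{cocompact} if mapping into $A$ turns cofiltered limits into filtered colimits.

\subsection{Categories of trees}\label{ss:trees}

Let $\Omega$ be a skeleton of the category of trees \cite[Ch.~3]{HM}, and let $\Oor$ be the full subcategory of trees in which every vertex has at least two inputs. We write $\Og$ for either of them, $\eta$ for the tree with one edge and no vertex, and $C_n$ for the corolla with $n$ leaves. All maps in $\Oor$ are injective on edges, so $\Oor/R$ is equivalent to the poset of faces of $R$. Each face lies in a smallest subtree of $R$, and this subtree has the same leaves as the face. Cutting $R$ at an inner edge $e$ gives two subtrees that meet in $e$, and we write $R=R_1\cup_eR_2$.

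Let $j_n\colon\Omega_n\hookrightarrow\Oor$ be the full subcategory of trees with at most $n$ leaves, so that $\Omega_1=\{\eta\}$. A tree has $1+\sum_v(|v|-1)$ leaves, where $|v|\geq2$ is the number of inputs of the vertex $v$. Hence $\Omega_n$ is finite and closed under faces, and
\begin{equation}\label{fewer}
\text{if $R=R_1\cup_eR_2$ lies in $\Omega_n$, then $R_1$, $R_2$ and $e$ lie in $\Omega_{n-1}$.}
\end{equation}
A presheaf $X$ on $\Oor$ or $\Omega_n$ with values in an $\infty$-category with pullbacks is \emph{Segal} if, for every $R=R_1\cup_eR_2$ in its domain, the map
\[
X(R)\longrightarrow X(R_1)\times_{X(e)}X(R_2)
\]
is an equivalence. For presheaves with values in a model category, the condition refers to the underlying $\infty$-category.

\subsection{Dendroidal spaces}\label{ss:dend}

Write $\gS$ and $\gS^\wedge$ for the presheaves on $\Og$ with values in simplicial sets and in simplicial profinite sets. The prefix $\mathbf{gd}$ becomes $\mathbf d$ for $\Omega$ and $\mathbf{rod}$ for $\Oor$. Both categories are simplicial, with $\shom(X,Y)_k=\Hom(X\times\Delta[k],Y)$. In either of them, a map $X\to Y$ is a \emph{normal monomorphism} if each $X(T)_k\to Y(T)_k$ is injective and the action of $\Aut(T)$ is free outside the image.

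The Reedy model structure on $\gS$ has the normal monomorphisms as cofibrations and the levelwise equivalences as weak equivalences. An object $X$ is fibrant if all matching maps $X(T)\to M_TX$ are Kan fibrations, where $M_TX$ is the limit of $X$ over the proper faces of $T$. Both $\dS_{RSC}$ and $\rS_{RS}$ are left Bousfield localizations of it, and the fibrant objects of $\rS_{RS}$ are the Reedy fibrant Segal objects. See \cite[Chs.~10 and~12]{HM}.

Let $i\colon I\hookrightarrow\Og$ be a full subcategory closed under faces. Degeneracies have sections, so $i^*$ preserves latching objects as well as matching objects. Therefore $i^*$ and $i_*$ are both right Quillen for the Reedy model structures. In particular, $i_*$ computes the homotopy right Kan extension on Reedy fibrant objects.

A presheaf of sets on a category with finite hom-sets is \emph{lean} if it is right Kan extended from a presheaf of finite sets on a finite full subcategory. Thus a simplicial set is lean when it is degreewise finite and $m$-coskeletal for some $m$. An object of $\gS$, viewed as a presheaf on $\Delta\times\Og$, is lean when it has the form $i_*F$, with $I$ finite and closed under faces and all $F(T)$ lean.

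\subsection{Profinite spaces}\label{ss:prof}

A space is \emph{$\pi$-finite} if it is truncated, has finitely many components and has finite homotopy groups. Lean Kan complexes are examples. The $\pi$-finite spaces form an $\infty$-category $\cS_\pi$, closed under finite limits in the $\infty$-category $\cS$ of spaces. We put $\wh\cS=\Pro(\cS_\pi)$, and we use the following published results.

\begin{enumerate}[(F1),itemsep=3pt]
\item\label{F1} Simplicial profinite sets carry Quick's model structure, which is simplicial and fibrantly generated. The cofibrations are the monomorphisms, and $f$ is a weak equivalence if and only if $\shom(f,K)$ is one for every lean Kan complex $K$. Lean Kan complexes are fibrant, and profinite completion and the forgetful functor $U$ form a Quillen pair. The underlying $\infty$-category is $\wh\cS$, with lean Kan complexes representing their own homotopy types. See \cite{Q08,Q11}, \cite[\S 7.4]{BHH} and \cite[Thm.~1.1 and \S 6]{BM23}.
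\item\label{F2} On a small category with finite hom-sets, the category of presheaves of profinite sets is the pro-category of the lean presheaves \cite[dual of Thm.~2.3]{BM23}. In particular, its opposite is locally presentable.
\item\label{F3} If $\mathcal M$ is a combinatorial simplicial model category and $I$ is small, then the projective model structure on $\Fun(I,\mathcal M)$ exists and is combinatorial and simplicial. It presents the $\infty$-category of functors from $I$ to the $\infty$-category underlying $\mathcal M$ \cite[\S A.2.8 and Prop.~4.2.4.4]{HTT}.
\item\label{F4} Let $\mathcal M$ be a left proper, simplicial, fibrantly generated model category whose opposite is locally presentable, and let $\mathcal A$ be a set of objects. Then $\mathcal M$ has a left Bousfield localization whose weak equivalences are the maps that induce equivalences on derived mapping spaces into every $A\in\mathcal A$ \cite[dual of Thm.~2.6]{CI}.
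\end{enumerate}

For a small category $I$, put
\[
\cP(I)=\Fun(I^\op,\wh\cS)\qquad\text{and}\qquad\cP_\pi(I)=\Fun(I^\op,\cS_\pi)\subseteq\cP(I).
\]
Applying \ref{F3} to the opposite of Quick's model category gives the \emph{injective} model structure on $\gS^\wedge$. It is simplicial and fibrantly generated, and it presents $\cP(\Og)$. Its cofibrations are the monomorphisms, so it is left proper.

Mapping spaces in $\infty$-categories are written $\Map$. Between objects of $\gS$ or of $\gS^\wedge$, the symbol $\Map$ always means the derived mapping space for the \emph{levelwise} equivalences. Levelwise completion preserves monomorphisms and levelwise equivalences, so there is a natural equivalence
\begin{equation}\label{adj}
\Map(\wh X,Y)\simeq\Map(X,UY)\qquad\text{for levelwise fibrant $Y$.}
\end{equation}

\section{Presheaves of \texorpdfstring{$\pi$}{pi}-finite spaces}\label{s:finite}

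The first lemma is the analogue for $\pi$-finite spaces of Meyer's theorem on finite diagrams of pro-objects \cite{Mey}. The nerve of a finite category need not be a finite simplicial set, but truncatedness makes up for this.

\begin{lemma}\label{pro}
Let $I$ be a finite category.
\begin{enumerate}[(a)]
\item The $\infty$-category $\cS_\pi$ is closed under $I$-indexed limits, both in $\cS$ and in $\wh\cS$. Hence right Kan extension from $I$ to a category with finite hom-sets preserves the property of having $\pi$-finite values.
\item Every $A\in\cP_\pi(I)$ is cocompact in $\cP(I)$.
\item For $X\in\cP(I)$, the maps $X\to A$ with $A\in\cP_\pi(I)$ form a cofiltered $\infty$-category $\cK_X$, and $X\simeq\lim_{\cK_X}A$.
\end{enumerate}
\end{lemma}

\begin{proof}
A limit of $m$-truncated objects does not change when the indexing simplicial set is replaced by its $(m+2)$-skeleton. Over a finite category it is therefore a finite limit. This proves (a).

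For (b), the space $\Map(X,A)$ is the limit of the spaces $\Map(X(T),A(S))$ over the finite category of twisted arrows $S\to T$ of $I$ \cite[Prop.~5.1]{GHN}. These spaces are $m$-truncated for an $m$ that depends only on $A$. So this limit commutes with filtered colimits, and (b) follows because each $A(S)$ is cocompact in $\wh\cS$.

For (c), note that $\cK_X$ is essentially small and has finite limits, so it is cofiltered. Let $X'=\lim_{\cK_X}A$. For $B\in\cP_\pi(I)$, part (b) and the Yoneda lemma give
\[
\Map(X',B)\simeq\colim_{X\to A}\Map(A,B)\simeq\Map(X,B).
\]
Take $B=K^{\Hom(T,-)}$ with $K\in\cS_\pi$ and $T\in I$. The equivalence becomes $\Map(X'(T),K)\simeq\Map(X(T),K)$, so $X\to X'$ is an equivalence.
\end{proof}

The second lemma passes from $\pi$-finite presheaves to lean ones. It is close to \cite[Cor.~3.9]{BM}, and for a single space it is \cite[Cor.~7.2.6]{BHH}. The proof is the classical construction of a minimal Kan complex, except that redundant simplices are allowed.

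\begin{lemma}\label{lean}
For every $F\in\cP_\pi(\Omega_n)$, the presheaf $j_{n*}F$ is equivalent to a lean Reedy fibrant object of $\rS$.
\end{lemma}

\begin{proof}
By \ref{F3} we may assume that $F$ is a strict presheaf of Kan complexes. We construct a degreewise finite subpresheaf $F'\subseteq F$ by induction on the simplicial degree $k$. Since $F(T)$ is $\pi$-finite, its $k$-simplices with boundary in $F'(T)$ fall into finitely many homotopy classes relative to the boundary. Choose one simplex from each class, add the degeneracies of the simplices in $F'(T)_{k-1}$, and close up under the finitely many morphisms of $\Omega_n$. This defines $F'$ in degree $k$.

Every simplex of $F(T)$ with boundary in $F'(T)$ is now homotopic, relative to its boundary, to a simplex of $F'(T)$. Induction over skeleta, as for minimal complexes \cite[\S I.10]{GJ}, makes $F'(T)$ a deformation retract of $F(T)$. In particular it is a Kan complex. For large $m$, the presheaf $\cosk_mF'$ is equivalent to $F$ and its values are lean Kan complexes. Replace $F$ by it.

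Next construct a Reedy fibrant replacement $F\to A$ by induction on the number of edges, taking $A(T)$ to be the mapping path space
\[
A(T)=F(T)\times_{M_TA}(M_TA)^{\Delta[1]}
\]
with its $\Aut(T)$-action and with evaluation at the free end as matching map. Lean simplicial sets are closed under finite limits and under $(-)^{\Delta[1]}$, so each $A(T)$ is lean. By Section~\ref{ss:dend} and Lemma~\ref{pro}(a), the strict extension $j_{n*}A$ is lean, is Reedy fibrant and represents $j_{n*}F$.
\end{proof}

\section{Model structures}\label{s:model}

We obtain the model structures of \cite{BM} from the injective one in two steps. First we cut the cofibrations down to the normal monomorphisms, and then we localize.

\subsection{Normal monomorphisms}

The following is a degreewise variant of the lifting criteria for normal monomorphisms in \cite[\S 4]{BM22}.

\begin{lemma}\label{Gsets}
Let $G$ be a finite group. A map $X\to Y$ of profinite $G$-sets has the left lifting property against all surjections of finite $G$-sets if and only if it is injective and $G$ acts freely on $Y\setminus X$.
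\end{lemma}

\begin{proof}
Assume the lifting property. Lifting against $\{0,1\}^G\to *$ extends every continuous map $X\to\{0,1\}$ to $Y$, which gives injectivity. Given $y\notin X$, choose an invariant clopen set $V\supseteq X$ that misses $y$. Lifting against $*\sqcup G\to *\sqcup *$ gives an equivariant map $Y\setminus V\to G$, so $y$ has trivial stabilizer.

Conversely, let $p\colon B\to A$ be a surjection of finite $G$-sets, and let $f\colon X\to B$ and $g\colon Y\to A$ form a lifting problem. Extend $f$ to a continuous map $f'\colon Y\to B$, ignoring the action. The set
\[
V=\{y\in Y\mid pf'(y)=g(y)\text{ and }f'(y\gamma)=f'(y)\gamma\text{ for all }\gamma\in G\}
\]
is clopen and invariant, it contains $X$, and $f'$ is an equivariant lift on it. The action on $Y\setminus V$ is free, so $Y\setminus V$ is a finite union of clopen sets $W_k$, each disjoint from its nontrivial translates. The clopen set $\bigcup_k\bigl(W_k\setminus\bigcup_{l<k}W_lG\bigr)$ meets each orbit in $Y\setminus V$ once. Lift $g$ on this set by a set-theoretic section of $p$, and extend equivariantly.
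\end{proof}

\begin{proposition}\label{reedy}
The normal monomorphisms and the levelwise equivalences are the cofibrations and weak equivalences of a left proper, simplicial, fibrantly generated model structure on $\gS^\wedge$. Its fibrant objects are levelwise fibrant.
\end{proposition}

As in \cite{BM}, this is called the \emph{Reedy} model structure.

\begin{proof}
Call the two classes $\mathcal C$ and $\mathcal W$. The functor $X\mapsto X(T)_k$ to profinite $\Aut(T)$-sets has a right adjoint. So by Lemma~\ref{Gsets}, the class $\mathcal C$ is defined by left lifting against a set of maps. Adding the generating fibrations of the injective model structure to this set, we see that the same holds for $\mathcal C\cap\mathcal W$. The small object argument in the opposite category gives weak factorization systems $(\mathcal C,\mathcal T)$ and $(\mathcal C\cap\mathcal W,\mathcal F)$.

For a monomorphism $K\to L$ of simplicial profinite sets, the map $\Hom(-,T)\times K\to\Hom(-,T)\times L$ is normal. Hence maps in $\mathcal F$ are levelwise fibrations and maps in $\mathcal T$ are levelwise trivial fibrations. In particular $\mathcal T\subseteq\mathcal F\cap\mathcal W$. Conversely, factor $f\in\mathcal F\cap\mathcal W$ as $qc$ with $c\in\mathcal C$ and $q\in\mathcal T$. Then $c\in\mathcal W$, so $f$ is a retract of $q$. Thus $\mathcal T=\mathcal F\cap\mathcal W$, and we have a fibrantly generated model structure.

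In each degree, the pushout-product of a normal monomorphism $c$ with $\partial\Delta[k]\to\Delta[k]$ is a finite coproduct of identities and copies of $c$, so it is normal. The remaining compatibility with the simplicial structure, and left properness, are inherited from the injective model structure.
\end{proof}

\subsection{The localizations}

Let $\gS_L$ stand for $\dS_{RSC}$ or $\rS_{RS}$. The next result contains Theorem~\ref{A}.

\begin{theorem}\label{model}
The Reedy model structure on $\gS^\wedge$ has a left Bousfield localization $\gS^\wedge_L$ in which $f$ is a weak equivalence if and only if $\Map(f,A)$ is an equivalence for every lean fibrant object $A$ of $\gS_L$. Levelwise completion $\gS_L\to\gS^\wedge_L$ is left Quillen and preserves all weak equivalences.
\end{theorem}

\begin{proof}
The localization exists by Proposition~\ref{reedy} and \ref{F4}. A normal monomorphism in $\gS$ is degreewise of the form $X\to X\sqcup(Z\times G)$ with $G$ a finite group. Its completion is $\wh X\to\wh X\sqcup(\wh Z\times G)$, so completion preserves cofibrations. A lean fibrant $A$ is levelwise a lean Kan complex, so \eqref{adj} gives $\Map(\wh X,A)\simeq\Map(X,A)$. Hence completion preserves weak equivalences.
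\end{proof}

The model structures of \cite[\S 5]{BM} have the same cofibrations. Their weak equivalences are defined with $\shom(-\times E,A)$ in place of $\Map(-,A)$, where $E$ is a degreewise finite normal object of $\gS$ such that $E\to *$ is a trivial fibration. The following lemma, which serves no other purpose, shows that they coincide with ours.

\begin{lemma}\label{agree}
For any such $E$ and any lean Reedy fibrant $A\in\gS$, there is an equivalence $\shom(X\times E,A)\simeq\Map(X,A)$, natural in $X\in\gS^\wedge$.
\end{lemma}

\begin{proof}
Let $A\to A'$ be an injectively fibrant replacement in $\gS^\wedge$. The projection $X\times E\to X$ is levelwise a simplicial homotopy equivalence, so $\shom(X\times E,A')$ computes $\Map(X,A)$. It suffices to show that
\begin{equation}\label{compare}
\shom(X\times E,A)\longrightarrow\shom(X\times E,A')
\end{equation}
is an equivalence. If $X$ is degreewise finite, the target is $\shom(X\times E,UA')$. The claim then holds because $X\times E$ is normal and $A\to UA'$ is a levelwise equivalence between Reedy fibrant objects of $\gS$.

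By \ref{F2}, a general $X$ is a cofiltered limit of lean objects, and the source of \eqref{compare} turns this limit into a filtered colimit. The target does the same up to equivalence, for two reasons. First, cofiltered limits preserve levelwise equivalences by \ref{F1} and \ref{F2}, so they are homotopy limits. Second, $A$ is the homotopy right Kan extension of an object of $\cP_\pi(I)$ for some finite $I$, by Section~\ref{ss:dend}. So it is cocompact in $\cP(\Og)$ by Lemma~\ref{pro}(a) and (b).
\end{proof}

\section{Profinite completion of \texorpdfstring{$\infty$}{infinity}-operads}\label{s:main}

\subsection{The universal property}

Let $\Opd$ be the full subcategory of $\rS^\wedge$ on the Segal objects $Y$ with $Y(\eta)\simeq *$. These are the profinite $\infty$-operads of \cite{BHR}, indexed on reduced open trees. Following \cite{BM}, a Segal object $X$ of $\rS$ is \emph{profinitely adapted} if $X(\eta)\simeq *$ and all the maps
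\[
\bigl(X(C_{n_1})\times\dots\times X(C_{n_k})\bigr)^\wedge\longrightarrow\wh{X(C_{n_1})}\times\dots\times\wh{X(C_{n_k})}
\]
are equivalences, with the product on the right formed in $\wh\cS$. For such $X$, the completion used in \cite{BHR} is $\wh X$. In general, we write $\wh X\to\wh X_f$ for a fibrant replacement in $\rS^\wedge_{RS}$.

\begin{theorem}[{\cite[Thm.~9.1]{BM}}]\label{main}
\leavevmode
\begin{enumerate}[(a)]
\item An object $Y$ of $\rS^\wedge$ belongs to $\Opd$ if and only if $Y(\eta)\simeq *$ and $Y$ is levelwise equivalent to a fibrant object of $\rS^\wedge_{RS}$.
\item If $X$ is profinitely adapted, then $\wh X\to\wh X_f$ is a levelwise equivalence.
\item Let $X$ be any Segal object of $\rS$ with $X(\eta)\simeq *$. Then $\wh X_f$ belongs to $\Opd$, and for Reedy fibrant $Y\in\Opd$ there is an equivalence
\[
\Map(\wh X_f,Y)\simeq\Map(X,UY),
\]
natural in $Y$.
\end{enumerate}
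\end{theorem}

Call $Y\in\cP(\Oor)$ \emph{local} if $\Map(-,Y)$ inverts the weak equivalences of $\rS^\wedge_{RS}$. Local objects are closed under limits, and they include the lean fibrant objects of $\rS_{RS}$ by definition. As in any left Bousfield localization of a left proper model category, the fibrant objects are the Reedy fibrant local objects, and a weak equivalence between local objects is a levelwise equivalence \cite[Prop.~3.4.1 and Thm.~3.2.13]{Hir}. Theorem~\ref{C} therefore amounts to the following statement.

\begin{proposition}\label{local}
An object of $\cP(\Oor)$ is local if and only if it is Segal.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Proposition~\ref{local}]
Part (a) follows by taking a Reedy fibrant replacement of $Y$.

For (b), note that a presheaf with contractible value at $\eta$ is Segal exactly when its value at each tree is the product of its values at the corollas of that tree. So $\wh X$ is Segal if $X$ is profinitely adapted. Then $\wh X\to\wh X_f$ is a weak equivalence between local objects, and hence a levelwise equivalence.

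In (c), the object $Y$ is local and levelwise fibrant, so \eqref{adj} gives
\[
\Map(\wh X_f,Y)\simeq\Map(\wh X,Y)\simeq\Map(X,UY).
\]
The object $\wh X_f$ is local, hence Segal. Finally, let $K\in\wh\cS$. The presheaf $j_{1*}K$ sends a tree to the product of one copy of $K$ for each edge, so it is Segal, hence local. By adjunction, $\Map(\wh X_f(\eta),K)\simeq\Map(\wh X(\eta),K)$. Thus $\wh X_f(\eta)\simeq\wh X(\eta)\simeq *$.
\end{proof}

\subsection{Approximation by \texorpdfstring{$\pi$}{pi}-finite Segal objects}

From here on, all limits and Kan extensions are taken in $\infty$-categories. The next lemma is an instance of a principle of Chu and Haugseng \cite[Prop.~6.3]{CH}, and similar computations occur in \cite{GW} and \cite[\S 9.2]{BM}. We prove it directly.

\begin{lemma}\label{kan}
If $Y\in\cP(\Omega_n)$ is Segal, then so is $Z=j_{n*}Y$.
\end{lemma}

\begin{proof}
The value $Z(R)$ is the limit of $Y$ over the poset of faces of $R$ with at most $n$ leaves. Let $\Sub_n(R)$ be the subposet of subtrees. Its inclusion has a left adjoint, which sends a face to the smallest subtree containing it. Hence $Z(R)$ is also the limit of $Y$ over $\Sub_n(R)$.

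Fix $R=R_1\cup_eR_2$. For a subtree $S\subseteq R$ that has $e$ as an inner edge, put $S_i=S\cap R_i$ and $Q(S)=\Sub_n(S_1)\cup\Sub_n(S_2)$. These two subposets are downward closed and meet in $\{e\}$. So the nerve of $Q(S)$ consists of their nerves glued at one vertex, and
\begin{equation}\label{glue}
\lim_{Q(S)}Y\simeq Z(S_1)\times_{Z(e)}Z(S_2).
\end{equation}
Now let $S\in\Sub_n(R)$ lie outside $Q(R)$. Then $e$ is an inner edge of $S$, and the elements of $Q(R)$ below $S$ form $Q(S)$. Since $Y$ is Segal, \eqref{glue} gives $Y(S)\simeq\lim_{Q(S)}Y$. Thus the restriction of $Y$ to $\Sub_n(R)$ is right Kan extended from $Q(R)$, and so $Z(R)\simeq\lim_{Q(R)}Y$. By \eqref{glue} with $S=R$, this is the Segal condition.
\end{proof}

\begin{proposition}\label{core}
Every Segal object $X\in\cP(\Omega_n)$ is a cofiltered limit of Segal objects of $\cP_\pi(\Omega_n)$.
\end{proposition}

\begin{proof}
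It suffices to show that every map $X\to A$ with $A\in\cP_\pi(\Omega_n)$ factors through a Segal object of $\cP_\pi(\Omega_n)$. Indeed, let $\cK'\subseteq\cK_X$ be the full subcategory of maps with Segal target. If every object of $\cK_X$ receives a map from $\cK'$, then the tip of any cone in $\cK_X$ can be moved into $\cK'$. Hence $\cK'$ and all the slices $\cK'_{/k}$ with $k\in\cK_X$ are cofiltered. So $\cK'$ is coinitial, and Lemma~\ref{pro}(c) gives $X\simeq\lim_{\cK'}A$.

We use induction on $n$. For $n=1$ the Segal condition is empty. For $n\geq2$, let $D$ be the full subcategory of $\Omega_n$ on all trees other than $C_n$, and consider the inclusions
\[
u\colon D\hookrightarrow\Omega_n\qquad\text{and}\qquad v\colon\Omega_{n-1}\hookrightarrow\Omega_n.
\]
By induction, $v^*X$ is a cofiltered limit of Segal objects $Y_\alpha\in\cP_\pi(\Omega_{n-1})$. Each $Z_\alpha=v_*Y_\alpha$ is the restriction of $(j_{n-1})_*Y_\alpha$, so it is a Segal object of $\cP_\pi(\Omega_n)$ by Lemmas~\ref{kan} and~\ref{pro}(a). The unit
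\[
X\longrightarrow v_*v^*X\simeq\lim_\alpha Z_\alpha
\]
is a map of Segal objects and an equivalence on $\Omega_{n-1}$. By \eqref{fewer}, it is also an equivalence at every tree of $\Omega_n$ with an inner edge. This covers all of $D$, so $u^*X\simeq\lim_\alpha u^*Z_\alpha$.

Let $X\to A$ be given. By Lemma~\ref{pro}(b), its restriction to $D$ factors as $u^*X\to u^*Z_\alpha\to u^*A$ for some $\alpha$. By adjunction, $X\to A$ then factors through the pullback
\[
\begin{tikzcd}
B \ar[r] \ar[d] \ar[dr,phantom,very near start,"\lrcorner"] & A \ar[d]\\
u_*u^*Z_\alpha \ar[r] & u_*u^*A.
\end{tikzcd}
\]
The presheaf $B$ has $\pi$-finite values by Lemma~\ref{pro}(a). The right vertical map is an equivalence on $D$, so $u^*B\simeq u^*Z_\alpha$. The corolla $C_n$ has no inner edge, and by \eqref{fewer} it is not a piece of any decomposition in $\Omega_n$. So the Segal condition on $\Omega_n$ involves only trees in $D$, and $B$ is Segal.
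\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
Suppose that $X$ is Segal. We have $X\simeq\lim_nj_{n*}j_n^*X$, because at each tree this tower is eventually constant with the value of $X$. By Proposition~\ref{core}, each $j_{n*}j_n^*X$ is a limit of objects $j_{n*}B$ with $B\in\cP_\pi(\Omega_n)$ Segal. By Lemmas~\ref{kan} and~\ref{lean}, each $j_{n*}B$ is equivalent to a lean fibrant object of $\rS_{RS}$. Local objects are closed under limits, so $X$ is local.

For the converse, let $F_T\colon\wh\cS\to\cP(\Oor)$ be left adjoint to evaluation at $T$. An object $Y$ is Segal if and only if $\Map(-,Y)$ inverts all the maps
\[
F_{R_1}K\sqcup_{F_eK}F_{R_2}K\longrightarrow F_RK,\qquad R=R_1\cup_eR_2,\quad K\in\wh\cS.
\]
The lean fibrant objects of $\rS_{RS}$ are Segal in $\cP(\Oor)$, since $\cS_\pi\to\wh\cS$ preserves pullbacks. So these maps are weak equivalences of $\rS^\wedge_{RS}$, and every local object is Segal.
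\end{proof}

\end{document}
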